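# Exact Switching Law and Breakdown of Standard Stochastic Resonance in the Low-Temperature Growth of Magnetic Films under Spatially Periodic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously the magnetic Eden model on a strip of width $L$ in a sinusoidal field of long wavelength $\lambda$, in the limit of low temperature $T$. For $L=e^{a/T}$ with $a<1$, the film reverses completely in each adverse half period with a probability that we obtain in closed form. This determines the transition field, the order-parameter distribution, the susceptibility, the Binder cumulant and the residence-length law, with no fitted parameter. Standard stochastic resonance thus survives at widths exponentially larger than $\lambda$, and it ends at $a=1$. For all wider strips the threshold for reversing a uniform seed is $3/4$ of the exchange coupling, and below this threshold a reversal needs exponentially many wavelengths. Finally, residence lengths have an exponentially bounded tail at every temperature and width, so the power law reported for wide films cannot be asymptotic.

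## I. Introduction

A film grown by irreversible deposition keeps a record of the conditions under which each layer was formed. A magnetic field that varies along the growth direction can therefore write a domain pattern into it. How faithfully the pattern follows the field depends on the temperature and on the width of the film.

A simple setting for this question is the magnetic Eden model (MEM) [1], in which spins attach with Boltzmann weights and never flip. It has been solved on a chain, while on strips it has been studied by simulation [2]. Loscar and Candia [3] simulated it in a periodic field with $\lambda=100$ and found a first-order pseudo-transition between dynamically ordered and disordered growth. For $L<\lambda$ they observed standard stochastic resonance (SSR), with sharp reversals and exponentially decaying residence-length peaks. For $L>\lambda$ they observed anomalous stochastic resonance (ASR), with reversals spread over several wavelengths and peaks fitted by a power law. We know of no analytical theory of these findings.

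Several ingredients of such a theory exist for other models. The two-state description of stochastic resonance is classical [4]. For the kinetic Ising model in an oscillating field, it has been tied to single-droplet nucleation [5], which can mimic a first-order transition [6]. Growth of one species with widely separated rates was analyzed by Kesten and Schonmann [7], and sharp droplet speeds are given in Ref. [8]. We borrow from these works the idea of tracing depositions backward in time. We also use the known stationary state of polynuclear growth (PNG) on a ring [9,10].

Our aim is to derive the transition from the deposition rules of the MEM. We obtain the switching probability with its prefactor, and hence the limiting form of the SSR observables of Ref. [3]. We also show that at low temperature SSR ends on the scale $L=e^{1/T}$ rather than at $L\sim\lambda$.

Section II defines the model and controls the speed of its front. Section III treats narrow strips, wide strips and residence-length tails. Section IV concludes.

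## II. The Model and the Low-Temperature Method

Sites are pairs $(x,y)$ with $x\ge0$, $y\in\mathbb Z/L\mathbb Z$ and $L\ge3$. A *column* has fixed $x$ and a *row* has fixed $y$. The seed is a column of up spins at $x=0$. We set $J=k_B=1$ and $z=e^{1/T}$. An empty site adjacent to the film, with $k_\pm$ neighbors of sign $\pm$, receives a spin $s$ at rate

$$z^{\,k_s-k_{-s}+sH(x)},\qquad H(x)=h_0\sin(2\pi x/\lambda).\tag{1}$$

These rates are the Boltzmann factors of Ref. [3], so the sequence of depositions has the same law.

We take $\lambda$ divisible by 4. Half period $n$ is $[n\lambda/2,(n+1)\lambda/2]$. It favors the sign $(-1)^n$, and its center is denoted by $x_n$. The final magnetization of a column is $m(x)$, and $Q$ is the average of $m$ over a period starting at a multiple of $\lambda$.

Except in Theorem 3, we consider the limit

$$T\to0,\quad h_0\to h\in(0,\infty),\quad T\ln L\to a\in[0,\infty],\quad \lambda T^3\to\infty,\quad T\ln\lambda\to0.\tag{2}$$

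We write $A\approx B$ for $A=Bz^{o(1)}$ and $A\lesssim B$ for $A\le Bz^{o(1)}$. An event holds *w.h.p.* if its probability tends to 1. It holds *w.o.p.* (with overwhelming probability) if it fails with probability $O(z^{-N})$ for every $N$. Put $K=\lceil T^{-2}\rceil$. Then $K\approx\lambda\approx1$, and $z^{H}$ changes by a factor $1+o(1)$ over $K$ columns.

**Clocks.** Give each site and sign $s$ an independent unit Poisson process of points $(t,u)\in\mathbb R_+^2$. A point deposits $s$ at time $t$ if $u$ is below the current rate. Call it a *$k$-ring* if $u\le z^{k+sH(x)}$. Three facts follow from Eq. (1):

- A spin with at most $k$ like neighbors can be deposited only at a $k$-ring.
- An empty site with at least $k\ge1$ neighbors of sign $s$, and none of sign $-s$, is filled by its next $k$-ring of sign $s$ at the latest.
- A *fault*, meaning a spin deposited with no like neighbor, requires a $(-1)$-ring.

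We will often use the following *run estimate*. If $n$ consecutive sites or rows carry independent clocks of rate $r$, the time needed to collect one ring from each, in order, differs from $n/r$ by at most $(\varepsilon n+K)/r$. By Chernoff's bound this holds w.o.p. for fixed $\varepsilon>0$, simultaneously for all runs and starting times in a space-time region polynomial in $z$.

Define

$$V=\sqrt2\,z^{3/2}\,\frac{I_1(\sqrt2\,\ell)}{I_0(\sqrt2\,\ell)},\qquad \ell=Lz^{-1/2},\qquad b=\min(a,\tfrac12),\tag{3}$$

where $I_0,I_1$ are modified Bessel functions. Note that $V\approx z^{1+b}$.

**Lemma 1 (front speed).** *Let $a<\infty$, $\varepsilon>0$ and $w=z^{sH(x)}$. From any stopping time, the following hold w.o.p.*

*(i) If column $x$ is full of $s$ spins and no opposite spin occurs beyond it, the next $K$ columns are full after a time $(1+\varepsilon)K/(wV)$.*

*(ii) If no $s$ spin lies beyond column $x$ and no $s$ fault occurs there, no $s$ spin reaches column $x+K$ within a time $(1-\varepsilon)K/(wV)$.*

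*Proof.* Consider PNG on a circle of length $L$, with nucleation rate $I$ per unit length and step speed $c$. From a flat start, layer $j$ covers $y$ at time

$$\tau_j(y)=\min\{t+|y-y'|/c:\ (y',t)\in\Pi_j,\ t\ge\tau_{j-1}(y')\},\qquad\tau_0=0,$$

where the $\Pi_j$ are independent Poisson processes of intensity $I$. In the stationary state [9,10], the number $n$ of kink–antikink pairs has weight $(IL^2/2c)^n/n!^2$, and all positions are independent and uniform. The velocity $U=2c\langle n\rangle/L$ is homogeneous of degree one in $(I,c)$ and equals $V$ at $(I,c)=(z,z^2)$.

The height $N(y,t)$ from a flat start is the length of the longest chain of Poisson points in the backward light cone [11]. It differs from the stationary height increment by at most the oscillation of the stationary profile over the base of the cone. That profile is a difference of two uniform empirical processes, each with at most $Ut$ points in the base on average. Its mean oscillation is therefore $O(\sqrt{Ut})$, so $\mathbb EN=Ut+O(\sqrt{Ut})$.

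A longest chain is a configuration function in the sense of Ref. [12]. After discretizing the Poisson process, the inequality of that paper gives

$$P(|N-\mathbb EN|\ge u)\le2\exp[-u^2/(2\mathbb EN+2u/3)].$$

Hence w.o.p. $\tau_K(y)$ lies within any fixed relative error of $K/U$, for all integer $y$.

We now compare the film with PNG. Let $\varepsilon'=\varepsilon/3$ and $\Delta=CK/(wz^2)$, with $C$ a large constant. Then $K\Delta=o(K/wV)$. We build $\Pi_j$ from the 1-rings of column $x+j$, spread uniformly over unit cells and slightly thinned or enlarged. Rounding positions costs $O(1/c)$ per column, which is absorbed in $\Delta$.

For (i), take $(I,c)=(1-\varepsilon')w(z,z^2)$ and subtract $(j-1)\Delta$ from the times in $\Pi_j$. We claim that $(x+j,y)$ is filled by time $\tau_j(y)+j\Delta$. Let $(y',t)$ attain the minimum defining $\tau_j(y)$. By induction, the site behind this ring is already occupied, so the ring fills its own site. Since $\tau_{j-1}$ is $1/c$-Lipschitz, the site behind each $y''$ between $y'$ and $y$ is filled by time $t+|y''-y'|/c+(j-1)\Delta$. The step from $y'$ then advances by 2-rings. Applying the run estimate from the last place where it waits for the site behind it proves the claim.

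For (ii), stop when an $s$ spin reaches column $x+K$. Say that a row has *level* $j$ once it contains an $s$ spin in a column $\ge x+j$. The spin that first gives it level $j$ has no like neighbor ahead of it. It can have one behind it only if it lies in column $x+j$. There are three cases:

- ($\alpha$) Neither adjacent row has level $j$. The spin is deposited at a 1-ring in column $x+j$, and its row already had level $j-1$.
- ($\beta$) Exactly one adjacent row has level $j$. The spin is deposited at a 2-ring in column $x+j$ or at a 1-ring further ahead. These rings have total rate $(1+o(1))wz^2$.
- ($\gamma$) Both adjacent rows have level $j$.

Trace level $j$ backward through adjacent rows that acquired it earlier. This gives a straight run that ends in case ($\alpha$), and only its first row can be in case ($\gamma$). Take $(I,c)=(1+\varepsilon')w(z,z^2)$ and add $(j-1)\Delta$ to the times in $\Pi_j$, filling the initial gap with independent points. The run estimate and induction show that row $y$ cannot have level $j$ before time $\tau_j(y)-j\Delta$. ∎

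## III. Results and Discussion

The results are expressed through the threshold

$$h_c(a)=\begin{cases}1,&a\le1/2,\\ (5-2a)/4,&1/2\le a\le1,\\ 3/4,&a\ge1,\end{cases}\tag{4}$$

and the number

$$\Lambda=\frac{L}{zV}\int_0^{\lambda/2}z^{2H(x)}dx=(1+o(1))\,\nu\lambda\sqrt{\frac{T}{4\pi h_0}}\;e^{-2(1-h_0)/T},\qquad \nu=\frac{\ell\,I_0(\sqrt2\,\ell)}{\sqrt2\,I_1(\sqrt2\,\ell)}.\tag{5}$$

The second form follows from Laplace's method. We put $p=1-e^{-\Lambda}$. For $a\le1$ we have $2h_c=2-a+b$ and $\Lambda\approx z^{2(h-h_c)}$.

### A. Narrow Strips: Exact Standard Stochastic Resonance

**Theorem 1.** *Let $a<1$ and $2h>\max(1,a+b)$, and fix $k$. W.h.p. the film up to its $k$th reversal consists of perfectly uniform domains of alternating sign, separated by walls of width $o(\lambda)$. The $i$th wall lies at*

$$x=\lambda\Big(\frac{n_i}{2}+\frac{\varphi}{2\pi}+o(1)\Big),\qquad\varphi=\arcsin\min(1,h_c/h),$$

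*with $n_i$ an integer. With $n_0=0$, and up to an error $o(1)$ in total variation, the gaps are independent and*

$$P(n_i-n_{i-1}=2j+1)=p(1-p)^j,\qquad j=0,1,2,\dots\tag{6}$$

The hypothesis on $h$ holds in a neighborhood of $h_c$ and for all larger fields.

**Corollary.** *In the setting of Theorem 1, let $\Lambda$ converge in $[0,\infty]$. Average over $N$ periods, and let $T\to0$ and then $N\to\infty$. The law of $Q$ tends to*

$$P(-1)=\frac{1-p}{2-p},\quad P(0)=\frac{p^2}{2-p},\quad P(\tfrac12)=\frac{2p(1-p)}{2-p},\quad P(1)=\frac{(1-p)^2}{2-p}.\tag{7}$$

*Consequently,*

$$q:=\langle|Q|\rangle=1-\tanh\frac\Lambda2,\qquad \frac{T\chi_Q}{L}:=\langle Q^2\rangle-q^2=\frac{q(1-q)(3-2q)}{2(2-q)},\tag{8}$$

*and, for $p<1$,*

$$U_4:=1-\frac{\langle Q^4\rangle}{3\langle Q^2\rangle^2}=1-\frac{(16-7p)(2-p)}{6(1-p)(4-p)^2}.\tag{9}$$

*If $L=O(e^{1/(2T)})$, the same limits hold when $N\to\infty$ is taken first.*

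For the proofs, put $g=\min(h,h_c)$, so that $2g>\max(1,a+b)$. Fix $\varepsilon,\delta>0$ small in terms of $a$ and $h$. The *zone* $Z_n$ consists of the columns of half period $n$ with $|H|\ge g-\delta$, and $e_n$ is its first column.

The film is *ready for $n$* if:

- some column of half period $n-1$ is full of spins $\sigma=(-1)^{n-1}$;
- all spins beyond that column equal $\sigma$;
- no spin has reached $e_n$.

The seed is ready for 1. A full column makes the growth beyond it independent of the growth behind it.

**Lemma 2 (one spin reverses the film).** *At a stopping time, suppose that a spin favored in $Z_n$ sits at $(x,y)$. Suppose it is the only spin in the channel formed by rows $y-1,y,y+1$ and columns $\ge x$. Let $\hat x$ be the most advanced occupied column, and assume $[x,\hat x+2K]\subset Z_n$. Then w.h.p. the film becomes ready for $n+1$, with full column $\hat x+2K$.*

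*Proof.* Let the favored sign be $-$, and put $u=z^{g-2\delta-1-b}$. The mean number of $(-1)$-rings of sign $+$ between columns $x$ and $e_{n+1}$ during time $u$ is

$$\lesssim Luz^{g-\delta-1}\lesssim z^{-3\delta}.$$

By Lemma 1(ii), unless a $+$ fault occurs, the up spins need longer than $u$ to reach $\hat x+K$. The down spins also need longer than $u$ to cross the $K$ columns before $e_{n+1}$. So w.h.p. none of these three events occurs within time $u$.

As long as the channel contains no up spin, the down spin grows a needle along row $y$ by 1-rings. The needle reaches $\hat x+2K$ in time $\lesssim z^{-1-g+\delta}$. The first up spin to enter the channel has at most two like neighbors, so it needs a 2-ring. The probability of such a ring during the growth of the needle is

$$\lesssim z^{2-g+\delta}z^{-1-g+\delta}=z^{1-2g+2\delta}\to0.\tag{10}$$

Column $\hat x+2K$ has no up neighbors, so 1-rings then fill it in time $\lesssim Lz^{-1-g+\delta}$. This is $o(u)$ because $2g-3\delta>a+b$. ∎

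**Lemma 3 (one half period).** *Let the film be ready for $n$ with sign $\sigma$. Uniformly in its configuration, the following outcomes have probabilities $p+O(\sqrt\varepsilon\,p)$ and $1-p+O(\sqrt\varepsilon\,p)$, respectively.*

*(R) The film remains uniform up to a wall of width $O(\sqrt\varepsilon\lambda)$ and becomes ready for $n+1$. The wall lies within $O(\sqrt\delta\lambda)$ of $\lambda(n/2+\varphi/2\pi)$.*

*(P) The film remains uniform through column $x_{n+1}$ and becomes ready for $n+2$.*

*Proof.* Take $\sigma=+$, reset time to zero, and ignore everything behind the full column. Let $A(t)$ be the film grown with the $+$ clocks alone. It agrees with the true film until the first fault. Given $A$, the potential faults form a Poisson process, with rate $z^{-k-H(x)}$ at each perimeter site that has $k$ neighbors. We compute its intensity on an event that holds w.o.p. for $A$. Put $\theta=z^{g-1-b}$, so that

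$$L\theta z^{g-1}\approx p.\tag{11}$$

*Step 1: position of the front.* Within half period $n$, let

$$t(x)=V^{-1}\int_{n\lambda/2}^xz^{|H(x')|}dx'.$$

Let $X(t)$ be its inverse, and $t_s\approx z^{h-1-b}$ its value at the end of the half period. Set $t_0=z^{-\delta/2}\theta$. If $h\le h_c$, set $t_1=(1-\sqrt\varepsilon)t_s$ and $t_2=(1+2\varepsilon)t_s$. If $h>h_c$, set $t_1=t_2=z^\delta\theta$, which is $o(t_s)$.

Both $t(e_n)$ and the time needed to fill half period $n-1$ are $o(t_0)$. Apply Lemma 1 to successive slabs of $K$ columns. At time $t\in[t_0,t_1]$, all columns up to $X((1-2\varepsilon)t)-K$ are then full, and all columns beyond $X((1+2\varepsilon)t)+K$ are empty.

The function $f(t)=z^{|H(X(t))|}$ is concave, since $f'=(V/T)\,|H|'(X)$ decreases. Thus $|f'|\le f/\min(t,t_s-t)$, and $f(t)\ge\sqrt\varepsilon f(t')$ for $t'\le t\le t_1$. The latter bound gives $tV\le\lambda f(t)/\sqrt\varepsilon$. It follows that during $[t_0,t_1]$:

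- the front has width $O(\sqrt\varepsilon\lambda)$;
- $z^{|H|}=(1+O(\sqrt\varepsilon))f(t)$ across the front;
- $|H|\ge g-\delta/2-o(1)$ on the front, so the front and the next $2K$ columns lie in $Z_n$.

Up to time $t_2$ the film advances $O(\lambda)$ columns and meets no adverse field above $g+\delta+o(1)$.

If $h\le h_c$, all columns through $x_{n+1}$ are full by time $t_2$. Column $x_{n+1}$ itself fills by 1-rings within a time $\lesssim Lz^{-1-h}$ of its first spin. By Lemma 1(ii), this happens before the front reaches $e_{n+2}$, so $A$ becomes ready for $n+2$. From that moment on, we count only faults behind $x_{n+1}$.

*Step 2: most rows are flat.* Call a row *regular* if its occupied columns are the same as those of both adjacent rows, and none of its maximal occupied intervals is contained in $Z_n$.

Let $C(t)$ be the number of empty sites with at least two occupied neighbors. Each such site is filled by its next 2-ring, so

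$$\int_0^{t_2}C(t)\,dt\lesssim Lz^{g+\delta-2}=L\theta z^{b-1+\delta}.\tag{12}$$

Let $N_1$, $N_3$ and $N_D$ count the $2\times2$ windows containing one, three, and two diagonal occupied sites. Counting vertices, edges and full squares shows that the Euler characteristic of $A(t)$ is $(N_1-N_3+2N_D)/4$. This is at most zero, because $A(t)$ is connected and winds around the cylinder. Hence $N_1\le N_3\le4C$.

If two adjacent rows differ, the last column where they differ and the next column form a window with one or three occupied sites. So at most $8C$ adjacent pairs of rows differ.

Suppose $a<1/2$. When $C=0$, all rows agree, and by connectedness all are regular. The time integral of the number of irregular rows is therefore at most $L$ times the integral (12).

Suppose $a\ge1/2$, and let two equal adjacent rows share a maximal interval contained in $Z_n$. The first spin deposited in this two-row block had only one neighbor, so it required a 1-ring. The number of 1-rings in $Z_n$ up to time $t_2$ is $\lesssim Lt_2z^{1-g+\delta}\lesssim Lz^{2\delta-1/2}$.

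In both cases the time integral of the number of irregular rows is $\lesssim L\theta z^{3\delta-\zeta}$, where $\zeta=1-2a$ in the first case and $\zeta=1/2$ in the second. A row has $O(\lambda)$ perimeter sites, each with fault rate $\lesssim z^{g+\delta-1}$. By Eq. (11), irregular rows carry a fault intensity $\lesssim pz^{4\delta-\zeta}=o(p)$.

*Step 3: the fault intensity.* Times before $t_0$ contribute $\lesssim pz^{-\delta/2}$. At later times, sites outside $Z_n$ matter only if $h\le h_c$, and they contribute $\lesssim pz^{-\delta}$.

During $[t_0,t_1]$, a regular row has exactly one perimeter site, and that site has exactly one neighbor. Call faults at these sites *good*. By Steps 1 and 2, their total intensity is

$$(1+O(\sqrt\varepsilon))\,\frac Lz\int_{t_0}^{t_1}f(t)\,dt-o(p).\tag{13}$$

If $h>h_c$, this is $\approx z^{2\delta}$, so w.h.p. the first fault is good. It occurs on the rising side of the zone, where $|H|=g+O(\delta)$.

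If $h\le h_c$, a change of variable gives $(L/z)\int_0^{t_s}f\,dt=\Lambda$, and concavity gives $Lt_sz^{h_0-1}\le2\Lambda$. Thus (13) equals $(1+O(\sqrt\varepsilon))\Lambda$. During $[t_1,t_2]$ a regular row has at most two perimeter sites in $Z_n$, which add an intensity $O(\sqrt\varepsilon\Lambda)$. Since $\Lambda e^{-\Lambda/2}=O(p)$, the probability of no fault is $1-p+O(\sqrt\varepsilon\,p)$, and this gives (P). The probability that a fault occurs and the first one is good is $p+O(\sqrt\varepsilon\,p)$.

In either case a good fault satisfies the hypotheses of Lemma 2, which gives (R) w.h.p. ∎

*Proof of Theorem 1.* Iterate Lemma 3, coupling its outcomes to independent trials with success probability $p$. The coupling fails with probability $O(\sqrt\varepsilon\,p)$ per trial, and $k$ successes take $k/p$ trials on average. The total error is therefore $O(k\sqrt\varepsilon)$. Outcome (P) advances $n$ by two and outcome (R) by one, which gives Eq. (6). Finally, let $\varepsilon,\delta\to0$. ∎

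*Proof of the Corollary.* If $\Lambda\to\infty$, the walls are $\lambda/2+o(\lambda)$ apart and $Q\to0$. Otherwise $\varphi=\pi/2$. In each period, a down film then turns up at $\lambda/4$ with probability $p$, and an up film turns down at $3\lambda/4$ with probability $p$.

For $p>0$, this two-state chain enters a period pointing down with stationary probability $1/(2-p)$. The histories $(-,-,-)$, $(-,+,-)$ and $(+,+,+)$ give $Q=-1$, $0$ and $1$. The histories $(-,+,+)$ and $(+,+,-)$ give $Q=1/2$. This proves Eq. (7), and Eqs. (8) and (9) follow by taking moments. When $p\to0$, the seed's sign persists over any fixed number of periods, and Eq. (7) is to be read as a statement about $|Q|$ only.

To take $N\to\infty$ first, we must recover from the rare steps in which neither (R) nor (P) occurs. In any configuration, the first spin of a new column has exactly one neighbor. Given the past, it therefore has the favored sign with probability at least $\frac12\min(1,z^{2|H|-2})$.

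If $L=O(\sqrt z)$, then $\nu=O(1)$. In each new zone, with probability at least a constant times $p$, some column with $|H|\ge g-\delta/2$ thus begins with a favored spin. Lemma 2 then restores readiness w.h.p.

Failures occur at rate $O(\sqrt\varepsilon\,p)$, and each costs $O(1/p)$ half periods on average. They spoil a long-run fraction $O(\sqrt\varepsilon)$ of the film. Between failures, the two-state chain relaxes within $O(1/p)$ periods. Letting $\varepsilon,\delta\to0$ completes the proof. ∎

For $a<1$ and fields too weak for Theorem 1, Lemma 1 shows that any fixed number of periods fills in time $O(t_s)$. The fault intensity in that time is $\lesssim Lt_sz^{h-1}\approx z^{2(h-h_c)}\to0$, so these periods are uniform w.h.p.

### B. Wide Strips: Saturation of the Threshold and Slow Reversal

For $a>1$, the appearance of a fault no longer suffices to reverse the film.

**Theorem 2.** *Let $1<a\le\infty$.*

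*(i) If $h<3/4$ and $0<\kappa<\frac15\min(1,3-4h)$, then*

$$\min_{x\le\lambda e^{\kappa/T}}m(x)\to1\quad\text{in probability}.$$

*If in addition $a<5/2$ and $h>(5-2a)/4$, the first period nevertheless contains down spins w.h.p.*

*(ii) If $h>3/4$, then $m(3\lambda/4)\to-1$ in probability.*

The proof is local, so no upper bound on $L$ is needed. It uses two tools.

The first is a *filling bound*. Consider a block of $\lceil\sqrt z\rceil$ rows with no down spin in or next to it. Once one column of the block is full, the next fills w.o.p. in time $O(Kz^{|H|-3/2})$, by one 1-ring followed by two runs of 2-rings.

The second tool bounds invasion from outside a rectangle.

**Lemma 4 (barriers).** *Let $R$ be a rectangle with sides polynomial in $z$ and more than $2K$ columns. Each longitudinal end of $R$ is either the seed or a* barrier*: a group of $K$ columns on which $sH\le-\mu+o(T)$. Let $B$ be the sum of $z^{1+sH(x)}$ over the columns of $R$, and put $u=z^{\mu-3/2}/K$.*

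*Suppose that $R$ initially contains no $s$ spin and that no $s$ fault occurs in it. Then w.o.p., during time $u$, every $s$ spin of $R$ lies in a barrier or within $O(\sqrt z+Bu)$ rows of a lateral side.*

*Proof.* Define the depth of a site as its longitudinal distance from the exterior across a barrier, truncated at $K$. A row has level $j$ once it contains an $s$ spin of depth at least $j$. Cases ($\alpha$)–($\gamma$) of Lemma 1 apply. Trace backward from a row of level $K$, lowering the level by one in case ($\alpha$). Whenever the spin encountered has depth $K$, reset the level to $K$. The path ends at level 0 or at a lateral side.

Suppose it ends at level 0. After its last reset it stays in the barriers. It then contains 1-rings at depths $K,\dots,1$, joined by runs whose clocks have rate $O(Kz^{2-\mu})$ per row. By the run estimate, successive 1-rings are $O(\sqrt z)$ rows apart. The expected number of such chains is at most a polynomial in $z$ times

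$$\big[O(\sqrt z\,z^{1-\mu}u)\big]^K=[O(1/K)]^K,$$

so w.o.p. there is none.

The path therefore reaches a side. Case ($\gamma$) never occurs twice in succession. Every other deposition on the path uses a 2-ring in a barrier or a 1-ring elsewhere, and these have total rate $c=O(Kz^{2-\mu})+B$ per row. Successive rings are at most two rows apart. The expected number of time-ordered sequences of $n$ such rings is at most a polynomial times $(5cu)^n/n!$. Hence w.o.p. $n\le20cu+K=O(\sqrt z+Bu)$. ∎

*Proof of Theorem 2(i).* Fix a site with $x\le\lambda z^\kappa$. If the block of rows around it stays free of down spins, the filling bound shows that the site is filled by a time $t_*\approx z^{\kappa+h-3/2}$.

Apply Lemma 4 with $s=-$ and $\mu=h_0$ a total of $\lceil t_*/u\rceil\approx z^\kappa$ times. Use nested rectangles that start at the seed and end at successive maxima of $H$. Each application removes one period at the far end and $\lesssim z^{\kappa+\omega}$ rows at each side, where $\omega=\max(\frac12,2h-\frac12)$.

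An initial rectangle of length $\approx z^\kappa$ and width $\approx z^{2\kappa+\omega}$ therefore protects the block until $t_*$, unless a down fault occurs inside the rectangle. It fits in the strip because $2\kappa+\omega<1$. The probability that it contains a $(-1)$-ring before $t_*$ is

$$\lesssim z^{\kappa}\,z^{2\kappa+\omega}\,t_*\,z^{h-1}\lesssim z^{4\kappa-\min(1,3-4h)}.$$

Summing over columns gives $\sum_{x\le\lambda z^\kappa}\mathbb E[1-m(x)]\to0$, which proves the first claim.

For the second claim, repeat the derivation of Eq. (13) from the seed, with $g=(5-2a)/4>0$ and $t_1=t_2=z^\delta\theta$. That derivation uses neither $a<1$ nor Lemma 2, and it gives a diverging fault intensity. ∎

*Proof of Theorem 2(ii).* Fix $0<\delta<\min(h-\frac34,\frac{a-1}2,\frac18)$. Let $W$ be a window of $\lceil z^{1+2\delta}\rceil$ rows around a given row $y$. Let $x''<x'$ be the first columns of half period 1 with $|H|\ge\frac34-\delta$ and $|H|\ge\frac34$, respectively.

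Apply Lemma 4 with $s=+$ to two rectangles of width $3|W|$, symmetric about $x_1=3\lambda/4$. The first has a barrier ending at $x'-2$, and the second has $2K+3$ columns. In each, the probability of an up fault within the relevant time is $\lesssim z^{2\delta-3/2}$. Thus w.h.p., in and next to $W$:

- (A) columns $x'-1,\dots,x_1+1$ contain no up spin before time $z^{-3/4}/K$;
- (B) columns $x_1-1,x_1,x_1+1$ contain no up spin before time $z^{h_0-3/2}/K$.

We claim that w.h.p. a down spin enters column $x'$ within $W$ by time $2t'$, where $t'=z^{-3/4-\delta/2}$. Until this happens, consider the first down spin behind $x'$ in each row of $W$. It is a fault, or it is deposited at a 1-ring next to an already invaded row, or both adjacent rows are already invaded.

Trace backward and use the run estimate. Up to time $t'$, every invaded row lies within $\lesssim z^{7/4}t'=z^{1-\delta/2}$ rows of a fault or of a side of $W$. The number of faults is $\lesssim|W|t'z^{-1/4}\approx z^{3\delta/2}$. Hence all but a vanishing fraction of the blocks of $W$ are free of down spins behind $x'$.

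By the filling bound, these blocks are full through column $x''$ at time $t'/2$. By (A), the most advanced spin behind $x'$ in each of their rows then lies between $x''$ and $x'-2$. Moving to a more advanced adjacent row can be repeated at most $\lambda$ times. So a fraction at least of order $1/\lambda$ of these rows are *peaks*, that is, rows at least as advanced as both neighbors.

The site ahead of a peak receives a down fault at rate at least $z^{-1/4-\delta}$. The total rate, integrated over $[t'/2,t']$, is at least $z^{\delta/2-o(1)}$. Thus w.h.p. such a fault occurs, unless a down spin has already reached $x'$. The fault has an empty three-row channel up to $x'$. By (A) and Eq. (10) with $g=3/4$, it grows a needle to $x'$ w.h.p. in time $o(t')$. This proves the claim.

By (A), the down spin at $x'$ grows on to column $x_1$ in time $o(t')$. By (B), it then spreads along that column to row $y$, since this takes a time

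$$\lesssim|W|z^{-1-h}\approx z^{2\delta-h}\ll z^{h_0-3/2}/K.$$

The spin at $(x_1,y)$ is therefore down w.h.p. Translation invariance in $y$ gives $\mathbb E\,m(x_1)\to-1$. ∎

### C. Discussion

**The transition.** For $a<1$, Eq. (8) shows that $\langle|Q|\rangle$ falls from 1 to 0 across a field interval of width $O(T)$, so it becomes a jump as $T\to0$. The susceptibility peaks at the root $q=0.461\ldots$ of $4q^3-17q^2+20q-6=0$, that is, at $\Lambda_*=1.205\ldots$ The height and position of the peak are

$$\chi_Q^{\max}\sim(0.167\ldots)\frac LT,\qquad h_0=1-\frac T2\ln\left[\frac{\nu\lambda}{\Lambda_*}\sqrt{\frac{T}{4\pi h_c}}\right]+o(T).\tag{14}$$

This gives the linear growth of $\chi_Q^{\max}$ and the drift of the transition toward weaker fields seen in Ref. [3]. Equation (9) gives the fall of $U_4$ to negative values. Equation (6) places the residence lengths at odd multiples of $\lambda/2$, with weights decaying by $e^{-\Lambda}$ per wavelength.

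As in the kinetic Ising model [6], these first-order signatures come from two-state switching. The atom at $Q=1/2$ in Eq. (7) arises because the walls lock to the field extrema as $T\to0$.

**The crossover.** For $0<a<1$ the ratio $L/\lambda$ is exponentially large, yet the walls have width $o(\lambda)$. So $L>\lambda$ does not imply ASR. The reason is that the old phase stalls where the field opposes it, while a droplet of the new phase spreads sideways at rate $\approx z^{1+h}$. For $a\ge1/2$, the stall lasts a time $\approx z^{h-3/2}$, so the droplet covers $\approx z^{2h-1/2}$ rows. At the nucleation threshold $h=(5-2a)/4$ this equals $z^{2-a}$, which exceeds $L$ exactly when $a<1$.

For $1<a<5/2$ and $(5-2a)/4<h<3/4$, Theorem 2 shows that the first reversal begins within one period but extends over at least $e^{\kappa/T}$ periods. This is the wide switching interface that characterizes ASR.

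**The tail of the residence lengths.** Ref. [3] fits the ASR peaks by $x_R^{-1.26}$, where $x_R$ is the distance between consecutive zero crossings of $m$. Such a law can hold only over a finite range.

**Theorem 3.** *For every $T>0$, $L$, $\lambda$ and $h_0\ge0$ there are finite constants $C,\xi$ such that, almost surely, the upper long-run fraction of residence lengths exceeding $n$ is at most $Ce^{-n/\xi}$.*

*Proof.* All nonzero rates lie between $z^{-4-h_0}$ and $z^{4+h_0}$. When the first spin enters column $x$, consider at each site of column $x+1$ the next clock point, of either sign, with $u\le z^{4+h_0}$. With probability

$$r=\big(z^{-8-2h_0}/2\big)^L/L!,$$

all these points have a prescribed sign $s$, satisfy $u\le z^{-4-h_0}$, and occur in cyclic order starting next to that first spin. Column $x+1$ is then entirely of sign $s$.

The entry into column $x$ and all earlier trials depend only on the clocks of columns $\le x$. The trials are therefore independent and identically distributed. Successes of opposite signs in adjacent columns force a zero crossing, so crossings have lower density at least $r^2$.

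A residence length exceeding $n$ requires $n-2$ consecutive trials with no success of the opposite sign. Such stretches have density at most $2(1-r)^{n-2}$. The required fraction is thus at most $2r^{-2}(1-r)^{n-2}$. ∎

## IV. Conclusions

We have derived the dynamic transition of the MEM in a periodic field from its deposition rules, in the limit (2). For widths $e^{a/T}$ with $a<1$, the single explicit number $\Lambda$ determines the switching statistics. For $a>1$, the reversal threshold stops decreasing at $3/4$, and reversal below it is exponentially slow. At all parameter values, residence lengths have an exponentially bounded tail.

Theorems 1 and 2 are asymptotic, and we do not claim numerical accuracy at the temperature $T=0.3$ of Ref. [3]. For $L\gg e^{1/(2T)}$ they describe growth from a uniform seed: through any fixed number of reversals when $a<1$, and over the stated lengths when $a>1$. The stationary law of such wide films at fixed temperature remains open, as do the borderline cases $a=1$ and, for $a>1$, $h=3/4$.
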